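\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hO}{\hat\Omega}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\smax}{\operatorname{\widetilde{max}}}

\begin{document}

\title[The Shi--Tam theorem for outward minimizing hypersurfaces]
{The theorem of Shi and Tam for outward minimizing hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hS\subset\R^n$, $n\ge3$, be a closed hypersurface of positive mean and scalar curvature that has the least total mean curvature among all such hypersurfaces enclosing it. We show that if $\hS$ is isometric to a boundary component $\Sigma$ of a compact mean convex manifold $(\Omega,g)$ of non-negative scalar curvature, then
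\[
\int_\Sigma H\,d\sigma\le\int_{\hS}\hat H\,d\hat\sigma,
\]
with equality only for the Euclidean domain bounded by $\hS$. There is no spin assumption, and $\hS$ need not be a sphere. This contains the theorems of Shi and Tam for convex hypersurfaces and of Eichmair, Miao and Wang for star-shaped ones.

The proof combines an obstacle problem for the scalar curvature of graphs with a surgery in dimension $n+1$. When $\Omega$ carries a compatible spin structure, we also show that the inequality holds up to a factor $2$ without the minimizing hypothesis.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The positivity of the Brown--York mass \cite{BY} expresses a maximality property of Euclidean domains: other interiors of non-negative scalar curvature give their boundary less total mean curvature. Shi and Tam \cite{ST} discovered this for strictly convex domains. Eichmair, Miao and Wang \cite[Theorem 2]{EMW} extended it as follows.

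\begin{theorem}[Shi--Tam, Eichmair--Miao--Wang]\label{thm:EMW}
Let $(\Omega,g)$ be a compact manifold of dimension $n\ge3$ and non-negative scalar curvature whose boundary $\Sigma$ is connected and mean convex. Assume that $n\le7$ or that $\Omega$ is spin. If $\Sigma$ is isometric to a star-shaped hypersurface $\hS\subset\R^n$ of positive mean and scalar curvature, then
\begin{equation}\label{eq:ST}
\int_\Sigma H\,d\sigma\le\int_{\hS}\hat H\,d\hat\sigma,
\end{equation}
with equality only for Euclidean domains.
\end{theorem}

\noindent Here $H$ and $\hat H$ are the traces of the second fundamental forms $A$ of $\Sigma\subset\Omega$ and $\hat A$ of $\hS\subset\R^n$ for the outward normals, and mean convex means $H>0$. The restriction to $n\le 7$ or to spin manifolds enters the proof of \eqref{eq:ST} only through the positive mass theorem. That theorem is now available in all dimensions; see Brendle and Wang \cite[Corollary 1.6]{BW} and the references there. We therefore use \eqref{eq:ST} in the star-shaped case without this restriction. For our results in dimensions $n\le6$, Theorem \ref{thm:EMW} suffices as stated.

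The proofs in \cite{ST} and \cite{EMW} need a foliation of the exterior of $\hS$ by hypersurfaces of positive mean and scalar curvature. Along it one builds a quasi-spherical metric in the sense of Bartnik \cite{Bartnik}, in which the Brown--York mass of the leaves decreases to the ADM mass. In \cite{ST} the leaves are parallel hypersurfaces, and in \cite{EMW} they come from the flow of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. Such a foliation can exist only if $\hS$ is a sphere. For general hypersurfaces, Hijazi and Montiel \cite{HM} proved the weaker inequality $\int H\le\int\hat H^2/H$ in the spin case. Upper bounds for $\int H$ for general boundary metrics were found in \cite{SWW}, \cite{FHH} and \cite{Baer}, but they do not give \eqref{eq:ST}.

One would like to know what it is about a Euclidean domain that is responsible for \eqref{eq:ST}. We show that a variational property suffices. A \emph{domain} will be the closure of a bounded open set with smooth boundary. Call a hypersurface \emph{admissible} if its mean and scalar curvatures are positive. Call a domain admissible if its boundary is, and a smooth function admissible if its graph is, as the boundary of the epigraph. Put
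\[
\M(E)=\int_{\partial E}H\,d\sigma .
\]
An admissible domain $\hO\subset\R^n$ is \emph{outward minimizing} if
\begin{equation}\label{eq:om}
\M(\hO)\le\M(E)\quad\text{for every admissible domain }E\supset\hO .
\end{equation}
The first variation of $\M$ is the scalar curvature of the boundary, so \eqref{eq:om} is the global form of the hypothesis that this curvature is positive.

Our starting point is that a single hypersurface of $\R^{n+1}$ can take the place of the foliation.

\begin{proposition}\label{prop:main}
Let $\hO\subset\R^n$ be a connected admissible domain, and let $\rho$ be the signed distance to $\hS=\partial\hO$, negative inside. Suppose that for every small $\delta>0$ and all large $N$ there is an admissible function $F$, defined on a closed ball that contains $\hO$ in its interior, such that
\begin{equation}\label{eq:steep}
F=N\rho\quad\text{on }\{-3\delta\le\rho\le-\delta/2\}.
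\end{equation}
Then \eqref{eq:ST} holds whenever $\hS$ is isometric to a boundary component $\Sigma$ of a compact manifold with non-negative scalar curvature and mean convex boundary.
\end{proposition}

We will see that such functions exist precisely when $\hO$ is outward minimizing. This gives our main result.

\begin{theorem}\label{thm:main}
Let $(\Omega,g)$ be a compact connected manifold of dimension $n\ge3$ with non-negative scalar curvature and mean convex boundary. Suppose that a component $\Sigma$ of $\partial\Omega$ is isometric to the boundary $\hS$ of an outward minimizing admissible domain $\hO\subset\R^n$. Then \eqref{eq:ST} holds. Equality holds if and only if $(\Omega,g)$ is isometric to $\hO$.
\end{theorem}

Thus a domain that minimizes total mean curvature from the outside maximizes it from the inside. When $n=3$, connected admissible domains are convex, so the new cases occur for $n\ge4$. All the hypersurfaces treated in \cite{ST} and \cite{EMW} are outward minimizing. So are the boundaries of thin tubes about arbitrary closed submanifolds of codimension at least three (Examples \ref{ex:fol} and \ref{ex:tube}). The step from Theorem \ref{thm:EMW} to Theorem \ref{thm:main} is analogous to the step, for the Minkowski inequality, from star-shaped domains \cite{GL} to Huisken's outward area minimizing domains. The use of graphs in one more dimension is suggested by the elliptic regularization of Huisken and Ilmanen \cite{HI}.

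We do not know whether \eqref{eq:om} can be omitted altogether. In the spin case it can, at the cost of a factor that does not depend on the hypersurface or the dimension.

\begin{theorem}\label{thm:two}
Let $(\Omega,g)$ be a compact spin manifold of dimension $n\ge3$ with non-negative scalar curvature and mean convex boundary. Let $\Sigma$ be a boundary component of non-negative scalar curvature. Suppose that $\Sigma$ has an isometric immersion into $\R^n$, with mean curvature $\hat H$, that induces the same spin structure as $\Omega$. Then
\[
\int_\Sigma H\,d\sigma\le2\int_\Sigma|\hat H|\,d\sigma .
\]
\end{theorem}

Section \ref{sec:tools} collects the tools and the examples. Proposition \ref{prop:main} is proved in Section \ref{sec:surgery}. In Section \ref{sec:obstacle} we construct the functions \eqref{eq:steep}, which gives the inequality in Theorem \ref{thm:main}, and in Section \ref{sec:equality} we treat the case of equality. Section \ref{sec:spin} proves Theorem \ref{thm:two} and is independent of the others. Volume forms are omitted from now on.

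\section{Admissible graphs and the monotonicity of total mean curvature}\label{sec:tools}

Let $\Gamma_k$ be the set of symmetric matrices for which the elementary symmetric functions $\sigma_1,\dots,\sigma_k$ of the eigenvalues are positive. It is an open convex cone whose closure contains the non-negative matrices, and $\Gamma_k+\overline\Gamma_k\subset\Gamma_k$. The restriction of an element of $\Gamma_3$ to a hyperplane lies in $\Gamma_2$; see \cite{CNS3} for these facts. For a unit vector $e$,
\begin{equation}\label{eq:rankone}
\sigma_k(X+Ce\otimes e)=\sigma_k(X)+C\sigma_{k-1}(X|_{e^\perp}).
\end{equation}

A hypersurface is admissible exactly when its second fundamental form lies in $\Gamma_2$. A smooth function is \emph{$3$-convex} if its Hessian lies in $\Gamma_3$, and its regular level sets are then admissible. Conversely, if $\phi$ has non-zero gradient and admissible level sets on a compact set, then $e^{C\phi}$ is $3$-convex there for large $C$, by \eqref{eq:rankone}. If $\phi$ is $3$-convex and $N>0$, then $N\phi$ is admissible, since $N\phi(x)-z$ is $3$-convex in $\R^{n+1}$. If $\rho$ is the signed distance to the boundary of an admissible domain, then $N\rho$ is admissible near that boundary.

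Write $S[F]$ for the scalar curvature of the graph of $F$, and let $w=DF/\sqrt{1+|DF|^2}$. The shape operator of the graph is $Dw$, so
\begin{equation}\label{eq:div}
S[F]=(\dv w)^2-\tr\big((Dw)^2\big)=\dv\big((\dv w)\,w-D_ww\big).
\end{equation}
The flux of this vector field out of a domain $E$ is
\[
\Fl_E(F)=\int_{\partial E}\langle w,\nu\rangle\dv_{\partial E}w-\langle D_{w^\top}w,\nu\rangle .
\]
It depends only on $w|_{\partial E}$, continuously in $C^1$. Moreover,
\begin{equation}\label{eq:level}
\Fl_E(F)=\int_{\partial E}H|w|^2\quad\text{if $F$ is constant on $\partial E$}.
\end{equation}

We glue admissible functions by a version of the regularized maximum from complex analysis. Fix a smooth probability density $f$ on $[\frac12,\frac32]$ with mean $1$, and for $s_i>0$ put
\[
m(s_1,\dots,s_k)=\int\max_i(\lambda_is_i)\prod_i f(\lambda_i)\,d\lambda .
\]
This function is smooth, convex, non-decreasing and homogeneous of degree one. It satisfies $\max s_i\le m\le\frac32\max s_i$, and $m=s_i$ where $s_i\ge3\max_{j\ne i}s_j$. Applied to positive $3$-convex functions, it gives a $3$-convex function.

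\begin{lemma}\label{lem:max}
Let $F_1,\dots,F_k$ be admissible near a compact set. Near this set there is an admissible function $F=\smax\{F_1,\dots,F_k\}$ such that $\max F_i\le F\le\max F_i+1$, and such that $F=F_i$ wherever $F_i\ge1+\max_{j\ne i}F_j$.
\end{lemma}

\begin{proof}
Take $C\ge2$ so large that all the functions $e^{C(F_i(x)-z)}$ are $3$-convex. Put $F=C^{-1}\log m(e^{CF_1},\dots,e^{CF_k})$. By homogeneity, $e^{C(F(x)-z)}$ is $3$-convex, and the graph of $F$ is one of its level sets.
\end{proof}

\begin{lemma}\label{lem:flux}
Let $E'\subset\operatorname{int}E$ be domains, with $E$ admissible. If $F$ is admissible near $E\setminus\operatorname{int}E'$, then $\Fl_{E'}(F)\le\M(E)$. In particular, $\M(E')\le\M(E)$ if some $3$-convex function $\phi$ near $E\setminus\operatorname{int}E'$ is constant, with non-zero gradient, on $\partial E'$.
\end{lemma}

\begin{proof}
Let $\rho$ be the signed distance to $\partial E$ and let $\theta>0$ be small. On $\{-2\theta\le\rho\le0\}$ replace $F$ by $\smax\{F,N(\rho+\theta)\}$. For large $N$ the result is admissible, equals $F$ near $\partial E'$, and is constant on $\partial E$. The first claim follows from \eqref{eq:div} and \eqref{eq:level}. For the second, take $F=N\phi$ and let $N\to\infty$.
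\end{proof}

In checking \eqref{eq:om} we may enlarge $E$ slightly, and so assume that $\hO\subset\operatorname{int}E$.

\begin{example}\label{ex:fol}
By Lemma \ref{lem:flux}, compact regular sublevel sets of $3$-convex functions on $\R^n$ are outward minimizing. So are star-shaped admissible domains: take $\phi=e^{Cu}$, where $u$ is the gauge function. More generally, suppose that $\hS$ expands through admissible hypersurfaces to a strictly convex one, as in \cite[Proposition 1]{EMW}, and let $u$ be the arrival time. As in the proof of Lemma \ref{lem:flux}, we can continue $Ne^{Cu}$ to infinity using a large multiple of the distance to the last leaf. Letting $N\to\infty$ shows that $\hO$ is outward minimizing.
\end{example}

\begin{example}\label{ex:tube}
Let $r$ be the distance to a closed submanifold of codimension $k\ge3$. We claim that $\{r\le\varepsilon\}$ is outward minimizing for small $\varepsilon$. For $\varepsilon'<\varepsilon$, define $f(r)$ on $[\varepsilon,r_0]$ by $f(r_0)=0$ and $f'/\sqrt{1+f'^2}=(\varepsilon'/r)^{1/4}$. Up to a positive factor, the principal curvatures of its graph are $1$ (taken $k-1$ times), $-\frac14$, and numbers of size $O(r)$. For small $r_0$ they stay in a fixed compact subset of $\Gamma_2$.

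Adding $a|x|^2$ increases the Hessian and changes the induced metric by a factor $1+O(a)$. So $f+a|x|^2$ is admissible for a small $a>0$ that is independent of $\varepsilon$ and $\varepsilon'$. For small $\varepsilon$ the function $f$ is $C^2$-small on $[r_0/2,r_0]$. Cutting it off there gives an admissible function on the whole exterior of the tube. As $\varepsilon'\uparrow\varepsilon$ we have $w\to\nu$ in $C^1$ on $\{r=\varepsilon\}$, and Lemma \ref{lem:flux} proves the claim.
\end{example}

A \emph{fill-in} of a closed connected manifold $(\Sigma,\beta)$ is a compact connected orientable manifold of non-negative scalar curvature whose boundary is mean convex and isometric to $(\Sigma,\beta)$. Following Mantoulidis and Miao \cite{MM}, let $\Lambda(\beta)$ be the supremum of $\int_\Sigma H$ over all fill-ins.

The supremum is unchanged if we allow fill-ins that are glued from several pieces along closed hypersurfaces, on which the two outward mean curvatures have non-negative sum. Indeed, by \cite[Proposition 3.1]{Miao}, such a metric is a uniform limit of smooth metrics $g_j$ that agree with it outside shrinking neighborhoods of the seams and have scalar curvature uniformly bounded below. The negative part of $R(g_j)$ thus tends to zero in every $L^p$, $p<\infty$. It is removed by a conformal factor that equals $1$ on $\Sigma$ and tends to $1$ in $C^1$ near $\Sigma$.

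The next two lemmas are of a known type; cf.\ \cite{MM} and \cite{SWW}.

\begin{lemma}\label{lem:connected}
Let $\Sigma$ be a boundary component of a compact manifold $\Omega$ with non-negative scalar curvature and mean convex boundary. If $(\Sigma,\gamma)$ is isometric to the boundary of an admissible domain $\hO$, then $\int_\Sigma H\le\Lambda(\gamma)$.
\end{lemma}

\begin{proof}
A collar of $\Sigma$ is orientable, so it lifts to the orientation cover. We may therefore assume that $\Omega$ is connected and orientable. If there are other boundary components, double $\Omega$ along them and close the second copy of $\Sigma$ with $\hO$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\beta_s$, $0\le s\le1$, be a smooth path of metrics of positive scalar curvature on a closed connected manifold. If $\partial_s\beta_s\in\overline\Gamma_2$ with respect to $\beta_s$, then $\Lambda(\beta_0)\le\Lambda(\beta_1)$.
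\end{lemma}

\begin{proof}
Since $\Lambda$ is homogeneous under scaling, we may replace $\beta_s$ by $e^{\theta s}\beta_s$ and let $\theta\downarrow0$ at the end. So assume that $h=\frac12\partial_s\beta_s\in\Gamma_2$. By \cite[Proposition 2]{EMW}, the positivity of $R(\beta_s)$ and $\tr h$ implies that there is $u>0$, with any given positive initial value, such that $u^2ds^2+\beta_s$ is scalar flat. Given a fill-in of $\beta_0$, choose the initial value so that the mean curvatures match, and attach this cylinder. Its slices have mean curvature $H_u=u^{-1}\tr h>0$. The Jacobi and Gauss equations give
\[
\frac{d}{ds}\int H_u=\int\tfrac12uR(\beta_s)+u^{-1}\sigma_2(h)>0 .\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:surgery}

Let $\hO_t=\{\rho\le t\}$. Let $\gamma_t$ be the induced metric of $\partial\hO_t$, viewed on $\Sigma\simeq\hS$, and put $\gamma=\gamma_0$. For small $|t|$ the domain $\hO_t$ is admissible and $\M(\hO_t)$ increases with $t$.

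By Lemma \ref{lem:connected} we must show that $\Lambda(\gamma)\le\M(\hO)$. Suppose instead that $\Lambda(\gamma)>\M(\hO)+2\alpha$ with $\alpha>0$. We will construct a counterexample to Theorem \ref{thm:EMW} in dimension $n+1$.

For small $\delta$, Lemma \ref{lem:mono} applies to the segment from $(1-C\delta)\gamma$ to $\gamma_{-3\delta}$. Hence $\gamma_{-3\delta}$ has a fill-in $\Omega'$ of total mean curvature greater than $\M(\hO)+\alpha$. Write its metric near the boundary as $dy^2+\gamma'_y$, $y\le0$, and let $\Omega'_{-\tau}$ be $\Omega'$ with the collar $\{y>-\tau\}$ removed. The parameters below are chosen in this order: $\delta$ small, $\tau\in(0,\delta)$ small, $Y$ large, $N$ large. In particular we require
\begin{equation}\label{eq:excess}
\int_{\partial\Omega'_{-\tau}}H>\M(\hO)+\alpha .
\end{equation}

\medskip
\noindent\emph{Step 1: a star-shaped domain with a long neck.}
Consider the truncated cone
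\[
T=\{(x,z):-2\delta N\le z\le-\delta N,\ x\in\hO_{z/N}\}\subset\R^{n+1}.
\]
We claim that there is a star-shaped admissible domain $G\supset T$ such that $\partial G\cap T$ is the lateral boundary of $T$.

Let $F$ be as in \eqref{eq:steep}, defined on $\{|x|\le R_0\}$. An admissible function has no interior maximum. So $F(x)\le z$ on $T$, with equality exactly on the lateral boundary. Choose $R_1<R_0$ and $\theta>0$ such that $|x|^2\le(1-3\theta)R_1^2$ on $\hO$, and put
\[
\Psi=\frac{|x|^2}{R_1^2}+\theta\Big(\frac zZ-1\Big)^2-1,\qquad
\Phi=m\big(e^{C(F-z)},e^{C\Psi}\big),\qquad G=\{\Phi\le1\}.
\]
Here $C\ge2$ is so large that $e^{C(F-z)}$ is $3$-convex and $e^{-C\theta}<\frac14$. Then $\Phi$ is $3$-convex and $G\subset\{\Psi\le0\}$ is compact. For large $Z$ we have $\Psi\le-\theta$ on $T$. Hence $\Phi=e^{C(F-z)}$ near the lateral boundary of $T$, and $\Phi<1$ on the rest of $T$. Also $\Phi(0,Z)<1$.

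Consider a point where $\Phi=1$, and differentiate along the ray from $(0,Z)$. The derivative of $\Psi$ is positive. If $\partial_1m\ne0$ at the point, then $e^{C(F-z)}\ge\frac29$, so $z\le F+1$. In that case the derivative $x\cdot DF+Z-z$ of $F-z$ is positive too, for large $Z$. Thus the derivative of $\Phi$ is positive, and the claim follows.

Let $\ell=\delta\sqrt{1+N^2}$ and $t(s)=-2\delta+\delta s/\ell$. The lateral boundary of $T$ is $\Sigma\times[0,\ell]$ with the metric $ds^2+\gamma_{t(s)}$. Its total mean curvature is at most $\ell\,\M(\hO)$.

\medskip
\noindent\emph{Step 2: a piece that switches from one fill-in to the other.}
Let $\chi$ be smooth and concave, with $\chi(y)=y$ for $y\le-\tau/2$ and $\chi(y)=0$ for $y\ge\tau/2$. Form the closed manifold
\[
X=\hO_{-3\delta-\tau}\ \cup\ \big(\Sigma\times[-\tau,Y+\tau]\big)\ \cup\ \Omega'_{-\tau}.
\]
On the middle part use the metric $dy^2+\beta_y$, where
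\[
\beta_y=\gamma_{-3\delta+\chi(y)}\ \ (y\le Y/2),\qquad
\beta_y=\gamma'_{\chi(Y-y)}\ \ (y\ge Y/2).
\]
This gives a smooth metric on $X$. We take $\tau$ so small that every $\beta_y$ is within $\delta^2/2$ of $\gamma_{-3\delta}$ in $C^2(\Sigma)$.

If $dy^2+\gamma_y$ has scalar curvature $R$ and slices of mean curvature $H$, then $dy^2+\gamma_{\chi(y)}$ has scalar curvature
\[
\chi'^2R+(1-\chi'^2)R(\gamma_\chi)-2\chi''H .
\]
Let $a(y)=\chi'(y)$ on the lower half and $a(y)=\chi'(Y-y)$ on the upper half. It follows that $X$ has non-negative scalar curvature, which is at least $c(1-a^2)$ on the middle part, with $c>0$ independent of $Y$.

In the $(z,y)$-plane, fix an open convex subset of $\{z<0,\ 0<y<1\}$ that has smooth boundary and agrees with the strip $\{0<y<1\}$ for $z\le-1$. Dilate it by $Y+2\tau$ and translate it by $(-1,-\tau)$. Call the result $U$, and let $U^*$ be its reflection in $\{z=0\}$. Cut two notches in a cylinder over $X$:
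\[
W=\big(X\times[-2Y,2Y]\big)\setminus\big(\Sigma\times(U\cup U^*)\big).
\]
Near $z=\pm2Y$, the manifold $W$ is a cylinder over $\hO_{-3\delta-\tau}\sqcup\Omega'_{-\tau}$. Its lateral boundary lies over the curves $\partial U$ and $\partial U^*$.

These curves have curvature $O(1/Y)$. Where $a\ne0$, their tangents become uniformly horizontal as $Y\to\infty$. So for large $Y$ the lateral boundary has mean curvature at least $ca-C/Y$, with $c,C>0$ independent of $Y$. For the same reasons, if $s$ is arclength on the curves, the first two derivatives of $\beta_{y(s)}$ in $s$ tend to zero as $Y\to\infty$. Thus
\begin{equation}\label{eq:close}
\|\beta_{y(s)}-\gamma_{-3\delta}\|_{C^2}\le\delta^2
\end{equation}
on the lateral boundary.

It remains to make the lateral boundary mean convex. Let $r$ be the planar distance to $U\cup U^*$. Fix a smooth $\xi$ supported in $[0,1)$ with $\xi(r)=r$ near $0$. Fix a smooth $\omega\ge0$ that equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,1]$. Multiply the metric of $W$ by $v^{4/(n-1)}$, where
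\[
v=1-\theta'\,\omega(a(y))\,\xi(r).
\]
The Laplacian of $\omega(a)\xi(r)$ is bounded independently of $Y$, and it is supported where the scalar curvature has a positive lower bound independent of $Y$. So the scalar curvature stays non-negative for some $\theta'>0$ independent of $Y$. The metric is unchanged on the lateral boundary and near $z=\pm2Y$. The mean curvature increases by $\frac{2n}{n-1}\theta'\omega(a)$, so it is positive for large $Y$. We now fix $Y$.

\medskip
\noindent\emph{Step 3: replacing the neck.}
Join the two copies of $\Omega'_{-\tau}$ at the ends of $W$ by a cylinder $\Omega'_{-\tau}\times[0,L]$. The lateral boundary becomes the product of $\Sigma$ and a single interval, which runs around $U$, along the new cylinder, and then around $U^*$. Choose $L$ so that this interval is $[1,\ell-1]$ in arclength. Then $L=\ell-\ell_0$, where $\ell_0$ is independent of $N$.

For $s\in[0,1]\cup[\ell-1,\ell]$ put
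\[
p(s)=(1-\vartheta(s))\,t(s)+\vartheta(s)(-3\delta-\tau).
\]
Here $0\le\vartheta\le1$ is a cut-off function of fixed shape, equal to $0$ near $s=0,\ell$ and to $1$ near $s=1,\ell-1$. To the two remaining ends attach the flat pieces $\{(x,z(s)):x\in\hO_{p(s)}\}$, where $z'=\sqrt{1-p'^2}$. Since $|p'|+|p''|=O(\delta)$, their lateral boundaries are mean convex.

The resulting manifold is isometric to $T$ near its two end faces. Substitute it for $T$ in $G$. We obtain a compact connected orientable manifold $G'$ with non-negative scalar curvature and mean convex boundary. By \eqref{eq:excess},
\begin{equation}\label{eq:gain}
\int_{\partial G'}H\ge\M(G)-\ell\,\M(\hO)+(\ell-\ell_0)\big(\M(\hO)+\alpha\big)>\M(G)
\end{equation}
for large $N$.

The boundary metrics of $G'$ and $G$ agree outside $\Sigma\times[0,\ell]$. On this set they have the forms $ds^2+\gamma^s$ and $ds^2+\gamma_{t(s)}$, and both are within $O(\delta)$ of $ds^2+\gamma$ in $C^2$. Moreover,
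\[
\gamma_{t(s)}-\gamma^s=q(s)\big(2\hat A+O(\delta)\big),\qquad q(s)\ge0 .
\]
On the two end intervals this holds with $q=t-p$. On $[1,\ell-1]$ it holds with $q=t+3\delta\ge\delta$, by \eqref{eq:close}. The implied constants depend only on $\hO$.

Now $\hat A\oplus0\in\Gamma_2$. Hence, for small $\delta$, Lemma \ref{lem:mono} applies to the segment from the boundary metric of $G'$ to that of $G$. By \eqref{eq:gain}, $\partial G$ has a fill-in of total mean curvature greater than $\M(G)$. This contradicts Theorem \ref{thm:EMW}, and Proposition \ref{prop:main} is proved.

\section{An obstacle problem and the inequality in Theorem \ref{thm:main}}\label{sec:obstacle}

We need the following existence theorem for graphs of prescribed scalar curvature. It goes back to Caffarelli, Nirenberg and Spruck \cite{CNS5} and to Ivochkina \cite{Iv}; see also \cite[Section 4]{SUW} and \cite{LC} for right-hand sides that depend on the height.

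\begin{theorem}\label{thm:CNS}
Let $B\subset\R^n$ be an open ball. Let $\psi\in C^\infty(\overline B\times\R)$ be positive and non-decreasing in its last variable. Suppose that there is an admissible $\underline F\in C^\infty(\overline B)$ with $S[\underline F]\ge\psi(x,\underline F)$ in $B$ and $\underline F=0$ on $\partial B$. Then there is an admissible $F\in C^\infty(B)\cap C^0(\overline B)$ with $S[F]=\psi(x,F)$ in $B$ and $F=0$ on $\partial B$.
\end{theorem}

Trudinger \cite{Tr} related height bounds for such equations to curvature integrals of level sets. The level sets of an admissible function are only mean convex, so they cannot be used in \eqref{eq:om}. The next lemma produces admissible competitors instead. It uses the distance function in the manner of Oka's lemma.

\begin{lemma}\label{lem:wall}
Let $B=\{|x|<R_0\}$, let $K\subset B$ be a compact neighborhood of $\hO$, and let $\varepsilon>0$. Let $F_j\in C^\infty(B)\cap C^0(\overline B)$ be admissible, with $F_j=0$ on $\partial B$ and $S[F_j]\ge\varepsilon$, and suppose that $\max_KF_j\to-\infty$. Then there is an admissible domain $E\supset\hO$ with
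\[
\M(E)\le\liminf_{j\to\infty}\int_BS[F_j].
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit. Note that $F_j\le0$. Let $d_j(x,z)$ be the distance in $\R^{n+1}$ to the complement of $\{x\in B,\ z>F_j(x)\}$. It is $1$-Lipschitz, non-decreasing in $z$, and at most $(R_0-|x|)_+$. The functions $I_j(z)=\int d_j(x,z)\,dx$ are therefore monotone and uniformly bounded. By the pigeonhole principle there are $z_j\to-\infty$ with $2z_j-R_0>\max_KF_j$ and $I_j(z_j/2)-I_j(2z_j)\to0$. Along a further subsequence,
\begin{equation}\label{eq:dlimit}
d_j(x,z)\to d(x)\quad\text{uniformly for }x\in\R^n,\ 2z_j\le z\le z_j/2 .
\end{equation}
We have $d\ge\operatorname{dist}(\cdot,\R^n\setminus K)$. Fix $0<t<\min\{\frac13,\frac{R_0}{12}\}$ such that $d>7t$ on $\hO$.

\smallskip
\emph{Construction of $E$.} Consider a point where $d_j>t$, $z<-R_0$, and $d_j$ is twice differentiable. Its nearest boundary point $q$ lies on the graph of $F_j$ over $B$. The second fundamental form $A_j$ at $q$ satisfies $A_j\le1/t$, $\sigma_1(A_j)>0$ and $2\sigma_2(A_j)\ge\varepsilon$. So $A_j$ lies in a compact subset of $\Gamma_2$ that is independent of $j$. If we displace the point by a vector $v$, we can bound $d_j$ from above by the distance to the point of the graph that lies over $q+v^\top$. This shows that $-D^2d_j\ge A_j\oplus0$, and hence
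\[
D^2e^{-Cd_j}\ge Ce^{-Cd_j}\,(A_j\oplus C).
\]
By \eqref{eq:rankone}, there are $C,c>0$ independent of $j$ for which the right side lies in the closed convex set $cI+\overline\Gamma_3$.

On $\{d_j>t\}$ the function $e^{-Cd_j}$ is semiconvex. It is thus twice differentiable almost everywhere, and the singular part of its Hessian is non-negative. Mollify it with a fixed kernel of radius $t/4$. For large $j$, the Hessian of the result at $(x,z_j)$ lies in $cI+\overline\Gamma_3$ whenever $d(x)>3t/2$. By \eqref{eq:dlimit}, these mollifications, translated by $z_j$, converge smoothly to a function $\phi$ of $x$ alone. It is $3$-convex on $\{d>3t/2\}$, and
\[
e^{-C(d+t/4)}\le\phi\le e^{-C(d-t/4)} .
\]
Choose a regular value $s\in(e^{-6Ct},e^{-5Ct})$ and put $E=\{\phi\le s\}$. This is an admissible domain, and $\hO\subset E\subset\{d>4t\}$.

\smallskip
\emph{Estimate of $\M(E)$.} Let $\lambda=1-3t/R_0>\frac34$ and $B'=\lambda B$. Choose a finite set $\mathcal Y_j\subset\{|y|<3t\}$ such that
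\[
\max_{y\in\mathcal Y_j}F_j(x+y)\ge\sup_{|y|<3t}F_j(x+y)-1\quad\text{for }x\in B'.
\]
On $B'$ define
\[
P_j(x)=\smax\big\{\lambda F_j(x/\lambda)+2,\ F_j(x+y)\ (y\in\mathcal Y_j)\big\}.
\]
Near $\partial B'$ the first entry exceeds the others by more than $1$, so $P_j$ equals that entry there.

Let $j$ be large. If $x\in E$, then $x\in B'$ and $d_j(x,2z_j)>3t$. So $F_j<2z_j$ on the closed ball of radius $3t$ about $x$, and this ball contains $x/\lambda$. Thus $P_j\le\frac32z_j+3$ on $E$. If instead $x\in B'$ and $d(x)\le5t/2$, then $d_j(x,z_j/2)<3t$. So $F_j(x+y)>z_j/2-1$ for some $|y|<3t$, and $P_j(x)\ge z_j/2-2$.

Fix $N>0$. By these bounds, for large $j$ the function $\smax\{P_j,N\phi+z_j\}$ on $B'\cap\{d\ge2t\}$ extends by $P_j$ to an admissible function $Q$ on $B'$. It equals $N\phi+z_j$ on $E$ and $\lambda F_j(x/\lambda)+2$ near $\partial B'$. By \eqref{eq:div},
\[
\Fl_E(N\phi)=\int_ES[Q]\le\int_{B'}S[Q]=\lambda^{n-2}\int_BS[F_j]\le\int_BS[F_j].
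\]
Let $j\to\infty$, then let $N\to\infty$ and use \eqref{eq:level}.
\end{proof}

\begin{proposition}\label{prop:steep}
A connected outward minimizing admissible domain $\hO$ satisfies the hypothesis of Proposition \ref{prop:main}.
\end{proposition}

\begin{proof}
Fix $t_0>0$ and $C$ such that $e^{C\rho}$ is smooth and $3$-convex on $\{|\rho|\le2t_0\}$. Composing it with a convex non-decreasing function, we obtain a smooth $\phi$ on $\hO_{2t_0}$ that is constant on $\hO_{-2t_0}$, equals $e^{C\rho}$ where $\rho\ge-t_0$, and has $D^2\phi\in\overline\Gamma_3$. Fix a ball $B=\{|x|<R_0\}\supset\hO_{2t_0}$.

For $0<\eta<t_0$ and $L\ge1$ consider the obstacle $O_L=L(\phi-e^{C\eta})$. We have $S[O_L]\ge0$, and by \eqref{eq:level},
\begin{equation}\label{eq:total}
\int_{\hO_{2\eta}}S[O_L]\le\M(\hO_{2\eta}).
\end{equation}
On the collar $\{-t_0\le\rho\le0\}$, the principal curvatures of the graph of $O_L$ are a non-negative number and $|w|$ times those of the level sets of $\rho$. So $S[O_L]\ge c_0$ there, with $c_0>0$ independent of $\eta$ and $L$.

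Let $0\le\zeta\le1$ be smooth, equal to $1$ on $\hO_\eta$, and supported in $\hO_{2\eta}$. Let $b$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $0<\varepsilon<1/(4R_0^2)$, consider the penalized problem
\begin{equation}\label{eq:pen}
S[F]=\varepsilon+\zeta\,S[O_L]\,b(F-O_L)\ \text{ in }B,\qquad F=0\ \text{ on }\partial B .
\end{equation}
A large multiple of $|x|^2-R_0^2$ is a subsolution. Indeed, it lies below $O_L-1$ on $\hO_{2\eta}$, and its graph is convex with $n-1$ principal curvatures at least $1/(2R_0)$. So Theorem \ref{thm:CNS} gives an admissible solution $F_L\le0$.

We claim that $F_L\le O_L$ on $\hO_\eta$. This holds on the boundary, where $O_L=0$. At a positive interior maximum of $F_L-O_L$, ellipticity would give $S[F_L]\le S[O_L]$, whereas \eqref{eq:pen} gives $S[F_L]=\varepsilon+S[O_L]$. This proves the claim. In particular $F_L\to-\infty$ uniformly on $\hO_{\eta/2}$ as $L\to\infty$. Lemma \ref{lem:wall} and \eqref{eq:om} now yield
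\[
\liminf_{L\to\infty}\int_BS[F_L]\ge\M(\hO).
\]
Let $Z_L=\{-t_0\le\rho\le0,\ F_L<O_L-1\}$. By \eqref{eq:total} and \eqref{eq:pen},
\[
\int_BS[F_L]\le\varepsilon|B|+\M(\hO_{2\eta})-c_0|Z_L| .
\]
Therefore
\begin{equation}\label{eq:contact}
c_0\limsup_{L\to\infty}|Z_L|\le\varepsilon|B|+\M(\hO_{2\eta})-\M(\hO).
\end{equation}
So the minimizing property keeps the solution close to the obstacle on most of the collar.

Given $0<\delta<t_0/4$, let $r=\delta/20$. By \eqref{eq:contact} we can fix $\varepsilon$ and $\eta$ so that, for all large $L$, the set $Z_L$ contains no ball of radius $r$. On $\{|x|\le R_0-r\}$, let $P_L$ be the $\smax$ of finitely many translates $F_L(\cdot+y)$ with $|y|<r$, chosen so that $P_L\ge\sup_{|y|<r}F_L(\cdot+y)-1$. Then
\begin{align*}
P_L&\ge L(e^{-3Cr}-e^{C\eta})-2&&\text{on }\{\rho=-2r\},\\
P_L&\le L(e^{-4Cr}-e^{C\eta})+1&&\text{on }\{\rho\le-5r\}.
\end{align*}
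After adding suitable constants, $P_L$ tends uniformly to $+\infty$ on the first set and to $-\infty$ on the second.

For large $N$, the function $\smax\{N\rho,\,|x|^2-\frac72N\delta\}$ on $\{-4\delta\le\rho\le0\}$ extends by its second entry to an admissible function $F_0$ on $\hO$. It equals $N\rho$ where $\rho\ge-3\delta$. Now take $L$ large, depending on $N$. Then $\smax\{F_0,P_L\}$ on $\hO_{-2r}$ extends by $P_L$ to an admissible function on $\{|x|\le R_0-r\}$ that satisfies \eqref{eq:steep}.
\end{proof}

Propositions \ref{prop:main} and \ref{prop:steep} prove the inequality in Theorem \ref{thm:main}.

\begin{remark}
The converse of Proposition \ref{prop:steep} also holds. By Lemma \ref{lem:max}, a function as in \eqref{eq:steep} can be modified near the boundary of its ball and continued to $\R^n$ by a steep paraboloid. Lemma \ref{lem:flux} and the limit $N\to\infty$ then give $\M(\hO_{-\delta})\le\M(E)$ for all admissible $E\supset\hO$. Now let $\delta\to0$.
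\end{remark}

\section{Equality case in Theorem \ref{thm:main}}\label{sec:equality}

In \cite{ST} and \cite{EMW}, the identity $H=\hat H$ is obtained by moving all of $\hS$ outward. We do not know that this preserves \eqref{eq:om}, so we move only a small piece and then use unique continuation. Call $p\in\hS$ \emph{exposed} if $\hat A>0$ at $p$ and the tangent hyperplane at $p$ meets $\hO$ only in $p$. A point farthest from the origin is exposed.

\begin{lemma}\label{lem:bump}
Let $\hO$ be outward minimizing and let $p$ be exposed. There is an open ball $U$ about $p$ such that, if $\varphi_t$ is the flow of a vector field with compact support in $U$, then $\varphi_t(\hO)$ is outward minimizing for small $|t|$.
\end{lemma}

\begin{proof}
Being exposed persists for nearby points and under $C^2$-small perturbations of $\hO$. So there is a ball $U$ about $p$ such that, for small $|t|$, the admissible domain $\hO'=\varphi_t(\hO)$ coincides near $\overline U$ with its convex hull $K$.

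Let $E$ be admissible with $\hO'\subset\operatorname{int}E$. As at the start of the proof of Proposition \ref{prop:steep}, there is a smooth $\vartheta\ge0$ near $E$ with $D^2\vartheta\in\overline\Gamma_3$ that vanishes near $\hO'$ and is at least $2$ on $\partial E$. Approximate the gauge function of $K$ by smooth functions $\phi_j$ with positive definite Hessian, uniformly on $E$ and smoothly near $\partial K\cap\overline U$. Choose regular values $s_j\to1$ of $\phi_j+\vartheta$ with $s_j\ge\max_K\phi_j$.

For large $j$, the domains $E_j=\{x\in E:\phi_j+\vartheta\le s_j\}$ are admissible and satisfy $\hO'\subset E_j\subset\operatorname{int}E$. By Lemma \ref{lem:flux}, $\M(E_j)\le\M(E)$. Near $\overline U$ the $E_j$ converge smoothly to $\hO'$, and $\varphi_t$ is the identity outside $U$. Hence $\varphi_t^{-1}(E_j)\supset\hO$ is admissible for large $j$, and
\[
\M(\hO)\le\M(\varphi_t^{-1}(E_j))=\M(E_j)+\M(\hO)-\M(\hO')+o(1).
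\]
It follows that $\M(\hO')\le\M(E)$.
\end{proof}

From now on assume that equality holds in Theorem \ref{thm:main}, and identify $\Sigma$ with $\hS$. The first part of the next proof follows \cite[Corollary 2.1]{MST} and \cite[Section 4]{EMW}.

\begin{lemma}\label{lem:flat}
We have $\partial\Omega=\Sigma$, the metric $g$ is flat, and $A=\hat A$ near every exposed point.
\end{lemma}

\begin{proof}
Solve $-\Delta v+\frac{n-2}{4(n-1)}R(g)v=0$ with $v=1$ on $\Sigma$ and $v=1-\theta$ on $\partial\Omega\setminus\Sigma$. For small $\theta>0$ the scalar flat metric $v^{4/(n-2)}g$ has mean convex boundary. Unless $v\equiv1$, the Hopf lemma shows that the mean curvature of $\Sigma$ has strictly increased, which contradicts \eqref{eq:ST}. So $R(g)=0$ and $\partial\Omega=\Sigma$.

Let $\varphi_t$ be as in Lemma \ref{lem:bump}, with initial velocity $\eta\nu$ on $\hS$. Let $\gamma(t)$ be the metric that $\varphi_t$ induces on $\hS$, so that $\dot\gamma(0)=2\eta\hat A$. Take any smooth family of metrics $g_t$ on $\Omega$ with $g_0=g$ and boundary values $\gamma(t)$. For small $|t|$, make $g_t$ scalar flat by a conformal factor equal to $1$ on $\Sigma$. This factor depends smoothly on $t$. The first variation formula for the Einstein--Hilbert action with its boundary term gives, at $t=0$,
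\begin{align*}
\frac d{dt}\int_\Sigma H&=-\frac12\int_\Omega\langle\Ric,\dot g\rangle+\int_\Sigma\eta\,q(A,\hat A),\\
\frac d{dt}\M(\varphi_t(\hO))&=\int_\Sigma\eta\,q(\hat A,\hat A),
\end{align*}
where $q(A,B)=\tr A\tr B-\langle A,B\rangle$. The conformal factor does not contribute, because $R(g)=0$.

By Lemma \ref{lem:bump}, the inequality \eqref{eq:ST} holds for all small $|t|$, with equality at $t=0$. So the two derivatives agree. Taking $\eta=0$ gives $\Ric=0$, and then $q(A-\hat A,\hat A)=0$ on $\Sigma\cap U$. By the Gauss equation, $q(A,A)=R(\gamma)=q(\hat A,\hat A)>0$. Thus $A-\hat A$ is null for $q$ and orthogonal to $\hat A$. The form $q$ is non-degenerate with exactly one positive direction, so it is negative definite on the orthogonal complement of $\hat A$. Hence $A=\hat A$ on $\Sigma\cap U$.

Along $\Sigma\cap U$, attach to $\Omega$ an exterior collar of $\hS\cap U$ in $\R^n$. In Fermi coordinates, the metrics and their first normal derivatives match. The second normal derivatives match because both sides are Ricci flat. By \cite{DK}, the resulting Ricci flat metric is real analytic in harmonic coordinates. It is flat on an open set, so $g$ is flat.
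\end{proof}

The last lemma adapts Sacksteder's argument for the rigidity of closed hypersurfaces \cite{Sack}.

\begin{lemma}\label{lem:A}
We have $A=\hat A$ on $\Sigma$.
\end{lemma}

\begin{proof}
If $n=3$, then $\hO$ is strictly convex and every point of $\hS$ is exposed. So let $n\ge4$, and suppose that the open set $V=\{A\ne\hat A\}$ is non-empty.

Since $g$ is flat, both $A$ and $\hat A$ satisfy the Euclidean Gauss and Codazzi equations. Both have rank at least two, because $\sigma_2>0$. Hence they have the same kernel, and $A=\pm\hat A$ wherever the rank is at least three \cite[Chapter VII, \S6]{KN}. Both traces are positive, so the rank is two on $V$. The two non-zero eigenvalues of $\hat A$ are bounded away from zero on $V$, since their product is $\sigma_2(\hat A)$.

For a local unit vector field $X$ in the common kernel, the Codazzi equations read
\[
(\nabla_X\hat A)Y=-\hat A\,\nabla_YX,\qquad(\nabla_XA)Y=-A\,\nabla_YX .
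\]
The first equation bounds the component of $\nabla_YX$ orthogonal to the kernel by $C|Y|$, uniformly on $V$. Subtracting the two then gives
\begin{equation}\label{eq:gron}
|\nabla_X(A-\hat A)|\le C|A-\hat A| .
\end{equation}
The kernel of a Codazzi tensor of constant rank is a totally geodesic distribution. So a geodesic that starts tangent to the kernel stays tangent to it while in $V$, and is therefore a straight line of $\R^n$. By \eqref{eq:gron} it never leaves $V$. This is impossible, as $\hS$ is bounded.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By \cite[Proposition 1]{HW}, in the form of \cite[Lemma 5]{EMW}, a compact connected manifold with $\Ric\ge0$ whose boundary is isometric to $\hS$ and satisfies $H\ge|\hat H|$ is isometric to $\hO$. Lemmas \ref{lem:flat} and \ref{lem:A} verify these hypotheses. The converse is clear.

\section{Proof of Theorem \ref{thm:two} using the spin assumption}\label{sec:spin}

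We adapt the obstacle decomposition with which Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type $(1,1)$ bound for the Riesz transform.

Let $\D$ be twice the Dirac operator of $\Sigma$, acting on the restriction of the spinor bundle of $\Omega$, and use the real part of the Hermitian product. Then $\D^2=4\nabla^*\nabla+R_\Sigma$. Hijazi and Montiel \cite{HM} proved that
\begin{equation}\label{eq:HM}
\int_\Sigma H|\varphi|^2\le\int_\Sigma H^{-1}|\D\varphi|^2
\end{equation}
for all smooth spinors $\varphi$, and hence for all $\varphi\in W^{1,2}$. In particular $\D$ is invertible. A constant spinor of $\R^n$ restricts to a spinor $\psi$ with $|\psi|=1$ and $\D\psi=\hat H\psi$.

For $\varepsilon>0$, let $u_\varepsilon$ minimize the coercive convex functional
\[
\int_\Sigma\tfrac12|\D u|^2-\hat H\langle\psi,u\rangle+H\sqrt{|u|^2+\varepsilon^2}
\]
on $W^{1,2}$. Then $\D^2u_\varepsilon+\xi_\varepsilon=\hat H\psi$, where $\xi_\varepsilon=Hu_\varepsilon/\sqrt{|u_\varepsilon|^2+\varepsilon^2}$. Since $|\xi_\varepsilon|\le H$, the $u_\varepsilon$ are bounded in $W^{2,2}$. Letting $\varepsilon\to0$ along a subsequence, we find $u\in W^{2,2}$ and $\xi$ with
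\begin{equation}\label{eq:decomp}
\D^2u+\xi=\hat H\psi,\qquad|\xi|\le H,
\end{equation}
and $\xi=Hu/|u|$ almost everywhere on $V=\{u\ne0\}$. Almost everywhere outside $V$, the first two derivatives of $u$ vanish, so $\D u=0$ and $\xi=\hat H\psi$ there.

Test the equation in \eqref{eq:decomp} with $u/\sqrt{|u|^2+\theta^2}$. The term containing $\D^2u$ is non-negative, by the Lichnerowicz formula and $R_\Sigma\ge0$. Letting $\theta\to0$ gives
\[
\int_VH\le\int_V|\hat H|,\qquad\text{and hence}\qquad\int_\Sigma|\xi|\le\int_\Sigma|\hat H| .
\]
The spinor $\varphi=\psi-\D u$ satisfies $\D\varphi=\xi$ and has unit length almost everywhere outside $V$. By \eqref{eq:HM},
\[
\int_{\Sigma\setminus V}H\le\int_\Sigma H^{-1}|\xi|^2\le\int_\Sigma|\xi|\le\int_\Sigma|\hat H| .
\]
Adding the estimates on $V$ and on $\Sigma\setminus V$ proves Theorem \ref{thm:two}.

\begin{remark}
The condition on spin structures is automatic if $H^1(\Sigma;\mathbb Z_2)=0$. The immersion was used only to supply $\psi$. The same proof gives the intrinsic bound $\int_\Sigma H\le2\int_\Sigma|\D\psi|$ for every smooth spinor with $|\psi|\ge1$, on any boundary component of non-negative scalar curvature.
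\end{remark}

\begin{thebibliography}{99}

\bibitem{Baer} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993).

\bibitem{BW} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473.

\bibitem{BY} J. D. Brown and J. W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D \textbf{47} (1993).

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations III}, Acta Math. \textbf{155} (1985).

\bibitem{CNS5} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. \textbf{41} (1988).

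\bibitem{LC} J. H. S. de Lira and F. F. Cruz, \emph{The Dirichlet problem for curvature equations in Riemannian manifolds}, arXiv:1204.5993.

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).

\bibitem{EMW} M. Eichmair, P. Miao and X. Wang, \emph{Extension of a theorem of Shi and Tam}, Calc. Var. Partial Differential Equations \textbf{43} (2012).

\bibitem{FHH} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem{Gerhardt} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. \textbf{32} (1990).

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009).

\bibitem{HW} F. Hang and X. Wang, \emph{Vanishing sectional curvature on the boundary and a conjecture of Schroeder and Strake}, Pacific J. Math. \textbf{232} (2007).

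\bibitem{HM} O. Hijazi and S. Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, Asian J. Math. \textbf{18} (2014).

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001).

\bibitem{Iv} N. M. Ivochkina, \emph{The Dirichlet problem for the equations of curvature of order $m$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry, Vol. II}, Interscience, 1969.

\bibitem{MM} C. Mantoulidis and P. Miao, \emph{Total mean curvature, scalar curvature, and a variational analog of Brown--York mass}, Comm. Math. Phys. \textbf{352} (2017).

\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002).

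\bibitem{MST} P. Miao, Y. Shi and L.-F. Tam, \emph{On geometric problems related to Brown--York and Liu--Yau quasilocal mass}, Comm. Math. Phys. \textbf{298} (2010).

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Sack} R. Sacksteder, \emph{The rigidity of hypersurfaces}, J. Math. Mech. \textbf{11} (1962).

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004).

\bibitem{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002).

\bibitem{SWW} Y. Shi, W. Wang and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. \textbf{784} (2022).

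\bibitem{Tr} N. S. Trudinger, \emph{The Dirichlet problem for the prescribed curvature equations}, Arch. Rational Mech. Anal. \textbf{111} (1990).

\bibitem{Urbas} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. \textbf{205} (1990).

\end{thebibliography}

\end{document}
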